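\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}

\title{Roots of $\Sone$-valued maps and a short proof\\ of their Ambrosio-Tortorelli $\Gamma$-limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellettini, Marziani and Scala showed that the Ambrosio-Tortorelli functionals, restricted to $W^{1,2}$ maps into the unit circle, $\Gamma$-converge to a nonlocal energy, whose surface term is the least measure of the jump set of a lifting. We give a short proof which needs no compactness result for liftings. We apply the classical Ambrosio-Tortorelli theorem to $N$-th roots of the maps, and observe that an $N$-th root yields a lifting at an extra cost of order $1/N$. We also give short proofs of the local $\Gamma$-limit on $W^{1,1}$ maps and of the existence of a jump minimizing lifting.
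\end{abstract}

\noindent{\bf Key words:} Liftings, $\Gamma$-convergence, $\Sone$-valued maps, free discontinuity problems.

\smallskip
\noindent{\bf AMS (MOS) subject classification:} 49J45, 49Q20, 26B30.

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge1$, be a bounded open set with Lipschitz boundary, and let $\Sone$ be the unit circle of $\R^2\simeq\mathbb C$. We study the limit as $\e\to0^+$ of the energies
\begin{equation}\label{eq:AT}
\AT_\e(u,v):=\int_\Om\Big(v^2|\nabla u|^2+\e|\nabla v|^2+\frac{(1-v)^2}{4\e}\Big)\dx
\end{equation}
under the constraint $|u|=1$. Following \cite{BMS}, we consider two classes of admissible pairs,
\begin{align*}
\widehat{\mathcal A}_{\Sone}&:=\{(u,v)\in W^{1,1}(\Om;\Sone)\times W^{1,2}(\Om;[0,1]) : v|\nabla u|\in L^2(\Om)\},\\
\mathcal A_{\Sone}&:=W^{1,2}(\Om;\Sone)\times W^{1,2}(\Om;[0,1]).
\end{align*}
The functionals $\widehat{\AT}{}_\e^{\Sone}$ and $\AT_\e^{\Sone}$ are defined on $X:=L^1(\Om;\Sone)\times L^1(\Om)$. They equal $\AT_\e$ on $\widehat{\mathcal A}_{\Sone}$ and on $\mathcal A_{\Sone}$ respectively, and $+\infty$ elsewhere. A \emph{lifting} of $u$ is a measurable $\varphi\colon\Om\to\R$ with $e^{i\varphi}=u$ a.e. For $p>1$ and $u\in SBV^p(\Om;\Sone)$ we put
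\begin{equation}\label{eq:mp}
m_p[u]:=\inf\{\Hn(S_\varphi):\varphi\in GSBV^p(\Om)\text{ is a lifting of }u\}.
\end{equation}
The following two theorems are due to Bellettini, Marziani and Scala \cite[Theorems 1.1 and 1.2]{BMS}.

\begin{theorem}[The local limit]\label{thm1}
As $\e\to0^+$, the functionals $\widehat{\AT}{}_\e^{\Sone}$ $\Gamma$-converge in $X$ to
\[
\MS_{\Sone}(u,v):=\begin{cases}\displaystyle\int_\Om|\nabla u|^2\dx+\Hn(S_u)&\text{if }u\in SBV^2(\Om;\Sone),\ v=1\text{ a.e.},\\[2mm]
+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{theorem}[The nonlocal limit]\label{thm2}
Assume that $\Om$ is also connected and simply connected. As $\e\to0^+$, the functionals $\AT_\e^{\Sone}$ $\Gamma$-converge in $X$ to
\[
\MS_{\rm lift}(u,v):=\begin{cases}\displaystyle\int_\Om|\nabla u|^2\dx+m_2[u]&\text{if }u\in SBV^2(\Om;\Sone),\ v=1\text{ a.e.},\\[2mm]
+\infty&\text{otherwise.}\end{cases}
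\]
\end{theorem}

Our main purpose is a short proof of Theorem \ref{thm2}. It consists of Lemma \ref{lem:bounded}, Section \ref{sec:roots} and Section \ref{sec:proof2}. Besides textbook $BV$ calculus, it relies on the unconstrained Ambrosio-Tortorelli theorem and on the lifting theorem for $W^{1,2}$ maps, both of which are used in \cite{BMS} as well.

\medskip
\noindent{\bf The earlier proofs.}
The difficulty in Theorem \ref{thm2} is the lower bound. Admissible maps can be written as $u_k=e^{i\varphi_k}$ with $\varphi_k\in W^{1,2}(\Om)$, but the phases $\varphi_k$ may diverge at different rates on infinitely many pieces of $\Om$. In \cite{BMS} these pieces are found one at a time, by an iteration based on the isoperimetric inequality and on the compactness theorem of Chambolle and Crismale \cite{CC}. This is done first for liftings of a fixed map, and then extended to varying maps. The lower bounds on the pieces are finally added up by a Vitali covering argument. The sequel \cite{BMS2}, on energies with linear growth, simplifies some steps by a localization lemma, but still rests on compactness for liftings. General compactness theorems modulo piecewise constant translations were proved by Friedrich \cite{Fr}, and by Feldman and Stinson \cite{FS} through concentration-compactness; they too have to construct the pieces.

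\medskip
\noindent{\bf Main ideas of the proofs.}
Since $m_2[u]$ is an infimum, almost optimal liftings suffice, and they need not be limits of the $\varphi_k$. We therefore wind $\varphi_k$ around a circle of large integer radius $N$. The maps
\[
Ne^{i\varphi_k/N}
\]
have exactly the same energy as $u_k$, and they are bounded. The classical theorem thus gives a map $w$ with $w^N=u$ such that $\int_\Om|\nabla u|^2\dx+\Hn(S_w)$ is at most the limit of the energies. Cutting the circle into two arcs, at a level chosen by the coarea formula, we get
\[
m_2[u]\le\Hn(S_w)+\frac1{2N}\int_\Om|\nabla u|\dx .
\]
Letting $N\to+\infty$ proves the lower bound. No partition, covering or localization is involved, and the bulk and surface terms are never separated.

Averaging over the position of a cut is the idea of D\'avila and Ignat \cite{DI}, who used it to bound the total variation of a lifting. Roots of a fixed order and their jump sets appear in the Ginzburg-Landau model of Goldman, Merlet and Millot \cite{GMM}. What we add is the use of roots of large order as a substitute for compactness. The upper bound in Theorem \ref{thm2} is obtained as in \cite{BMS}, by exponentiating scalar recovery sequences, except that we do not need a minimizer in \eqref{eq:mp}.

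The upper bound in Theorem \ref{thm1} is proved in \cite{BMS} through a density result based on the regularity theory of Carriero and Leaci \cite{CL}. We project instead an arbitrary unconstrained recovery sequence onto $\Sone$. For this we combine the generic projection of Hardt, Kinderlehrer and Lin \cite{HKL} with De Giorgi's averaging over thin layers, carried out in the target.

\medskip
\noindent{\bf Content of the paper.}
Section \ref{sec:prelim} states the classical results we use, and Section \ref{sec:roots} contains the estimate for roots. Theorems \ref{thm2} and \ref{thm1} are proved in Section \ref{sec:gamma}, independently of each other. Section \ref{sec:existence} is a complement, not needed for either theorem: it recovers the compactness of liftings and the existence of a minimizer in \eqref{eq:mp}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $|E|$, $\chi_E$ and $\partial^*E$ for the Lebesgue measure, the characteristic function and the reduced boundary in $\Om$ of a set $E\subset\Om$. Matrices carry the Frobenius norm, and $T_Mt:=(t\wedge M)\vee(-M)$. Inclusions between jump sets hold up to $\Hn$-null sets.

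Throughout, $\e_k\to0^+$ is an arbitrary sequence. The upper $\Gamma$-limit of functionals $F_k$ on $X$ is
\[
F''(u,v)=\min\Big\{\limsup_{k\to+\infty}F_k(u_k,v_k):(u_k,v_k)\to(u,v)\text{ in }X\Big\},
\]
and it is lower semicontinuous on $X$ \cite[Propositions 6.8 and 8.1]{DM}.

\subsection{$SBV$ and $GSBV$ functions}

We follow \cite{AFP}. For $p>1$, the spaces $SBV^p$ and $GSBV^p$ consist of those $w$ in $SBV$ and in $GSBV$ for which
\[
\mathcal E_p(w):=\int_\Om|\nabla w|^p\dx+\Hn(S_w)<+\infty .
\]
We need four standard facts.
\begin{itemize}
\item[(a)] \emph{Chain rule} \cite[Theorems 3.96 and 3.99]{AFP}. If $w\in SBV^p(\Om;\R^m)$ is bounded and $f$ is of class $C^1$, then $f(w)\in SBV^p$, $\nabla(f(w))=Df(w)\nabla w$ and $S_{f(w)}\subset S_w$. For $m=1$ one may take $f$ Lipschitz.
\item[(b)] \emph{Coarea formula} \cite[Theorem 3.40]{AFP}. If $f\in BV(\Om)$, then $\{f>t\}$ has finite perimeter for a.e.\ $t$, and $|Df|(B)=\int_\R\Hn(B\cap\partial^*\{f>t\})\dt$ for all Borel sets $B\subset\Om$.
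\item[(c)] \emph{Gluing} \cite[Theorem 3.84]{AFP}. If $f,g\in SBV^p(\Om)$ are bounded and $E$ has finite perimeter, then $f\chi_E+g\chi_{\Om\setminus E}$ belongs to $SBV^p(\Om)$, and its jump set is contained in $S_f\cup S_g\cup\partial^*E$.
\item[(d)] \emph{Truncation} \cite[Theorem 4.34]{AFP}. If $\varphi\in GSBV^p(\Om)$, then $T_M\varphi\in SBV^p(\Om)$, $\nabla T_M\varphi=\chi_{\{|\varphi|<M\}}\nabla\varphi$, and $S_{T_M\varphi}$ increases to $S_\varphi$ as $M\to+\infty$.
\end{itemize}
By (a), (d) and the locality of approximate gradients, a lifting $\varphi\in GSBV^p(\Om)$ of $u\in SBV^p(\Om;\Sone)$ satisfies $|\nabla\varphi|=|\nabla u|$ a.e.

\subsection{The unconstrained approximation}

Let $\mathcal A_m:=W^{1,2}(\Om;\R^m)\times W^{1,2}(\Om;[0,1])$, with $\AT_\e$ given on $\mathcal A_m$ by \eqref{eq:AT}. We use the theorem of \cite{AT90,AT92}, extended to vector-valued maps in \cite{Fo}, only for bounded limits.

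\begin{theorem}[Ambrosio-Tortorelli]\label{thm:AT}
Let $w\in L^\infty(\Om;\R^m)$.
\begin{itemize}
\item[(i)] If $(w_k,v_k)\in\mathcal A_m$ converge to $(w,v)$ in $L^1$ and $L:=\liminf_k\AT_{\e_k}(w_k,v_k)$ is finite, then $v=1$ a.e., $w\in SBV^2(\Om;\R^m)$ and $\mathcal E_2(w)\le L$.
\item[(ii)] If $w\in SBV^2(\Om;\R^m)$, there are $(w_k,v_k)\in\mathcal A_m$ converging to $(w,1)$ in $L^1$ with $\AT_{\e_k}(w_k,v_k)\to\mathcal E_2(w)$.
\end{itemize}
\end{theorem}

The next observation is also well known.

\begin{lemma}[Bounded sequences]\label{lem:bounded}
Let $(w_k,v_k)\in\mathcal A_m$ be such that $\|w_k\|_\infty$ and $\AT_{\e_k}(w_k,v_k)$ are bounded. Then $(w_k)$ is precompact in $L^1(\Om;\R^m)$.
\end{lemma}

\begin{proof}
The functions $g_k:=1-(1-v_k)^2$ tend to $1$ in $L^1(\Om)$ and satisfy $0\le g_k\le2v_k$. Hence
\[
|\nabla(g_kw_k)|\le2v_k|\nabla w_k|+2\|w_k\|_\infty(1-v_k)|\nabla v_k| .
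\]
Since $(1-v_k)|\nabla v_k|\le\e_k|\nabla v_k|^2+(1-v_k)^2/(4\e_k)$, the sequence $(g_kw_k)$ is bounded in $W^{1,1}$, hence precompact in $L^1$. Moreover $w_k-g_kw_k\to0$ in $L^1$.
\end{proof}

\subsection{Liftings of Sobolev maps}

Simple connectedness enters only through the following result, see \cite{BZ} and \cite[Chapter 1]{BM}.\footnote{The result is often stated for smooth domains. Liftings on balls differ by constants on overlaps, so they patch together on any simply connected domain. The resulting $\varphi\in W^{1,2}_{\rm loc}(\Om)$ has gradient in $L^2(\Om)$, so it belongs to $W^{1,2}(\Om)$ when $\partial\Om$ is Lipschitz.}

\begin{theorem}[Bethuel-Zheng]\label{thm:BZ}
If $\Om$ is connected and simply connected, every $u\in W^{1,2}(\Om;\Sone)$ has a lifting $\varphi\in W^{1,2}(\Om)$, and $|\nabla\varphi|=|\nabla u|$ a.e.
\end{theorem}

\section{On liftings obtained from roots}\label{sec:roots}

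\begin{lemma}[Cutting the circle]\label{lem:cut}
Let $p>1$. Every $w\in SBV^p(\Om;\Sone)$ has a lifting $\theta\in SBV^p(\Om)$ with $|\theta|\le2\pi$ and
\begin{equation}\label{eq:cut}
\Hn(S_\theta)\le\Hn(S_w)+\frac12\int_\Om|\nabla w|\dx .
\end{equation}
\end{lemma}

\begin{proof}
The coarea formula for $f:=\operatorname{Re}w$ on $B:=\Om\setminus S_w$ gives
\[
\int_{-1}^1\Hn(\partial^*\{f>t\}\setminus S_w)\dt=|Df|(\Om\setminus S_w)=\int_\Om|\nabla f|\dx\le\int_\Om|\nabla w|\dx .
\]
So there is $\alpha\in(0,\pi)$ such that $E:=\{f>\cos\alpha\}$ has finite perimeter and
\[
\Hn(\partial^*E\setminus S_w)\le\frac12\int_\Om|\nabla w|\dx .
\]
On $E$ the map $w$ takes values in the arc $\{e^{is}:|s|\le\alpha\}$, and on $\Om\setminus E$ in the arc $\{e^{is}:\alpha\le s\le2\pi-\alpha\}$. Neither arc is the whole circle, so there are $a_1,a_2\in C^1_c(\R^2)$ which agree with $e^{is}\mapsto s$ on the first and on the second arc, respectively. Then
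\[
\theta:=a_1(w)\chi_E+a_2(w)\chi_{\Om\setminus E}
\]
is a lifting of $w$ with $|\theta|\le 2\pi$. By (a) and (c), $\theta\in SBV^p(\Om)$ and $S_\theta\subset S_w\cup\partial^*E$, which gives \eqref{eq:cut}.
\end{proof}

\begin{cor}[Estimate for roots]\label{cor:root}
Let $w\in SBV^p(\Om;\Sone)$, let $N\ge1$ be an integer, and let $u:=w^N$. Then $u\in SBV^p(\Om;\Sone)$, $|\nabla u|=N|\nabla w|$ a.e., and
\begin{equation}\label{eq:root}
m_p[u]\le\Hn(S_w)+\frac1{2N}\int_\Om|\nabla u|\dx .
\end{equation}
\end{cor}

\begin{proof}
The first two assertions follow from the chain rule. If $\theta$ is given by Lemma \ref{lem:cut}, then $N\theta\in SBV^p(\Om)$ is a lifting of $u$ and $S_{N\theta}=S_\theta$. Thus \eqref{eq:cut} implies \eqref{eq:root}.
\end{proof}

\section{$\Gamma$-convergence of the constrained functionals}\label{sec:gamma}

\subsection{Proof of Theorem \ref{thm2}}\label{sec:proof2}

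\noindent\textit{Step 1: Lower bound.}
Let $(u_k,v_k)\to(u,v)$ in $X$, and let $L:=\liminf_k\AT^{\Sone}_{\e_k}(u_k,v_k)$. We may assume that $L$ is finite and, passing to a subsequence, that it is a limit and that $(u_k,v_k)\in\mathcal A_{\Sone}$. By Theorem \ref{thm:BZ}, $u_k=e^{i\varphi_k}$ with $\varphi_k\in W^{1,2}(\Om)$. Fix an integer $N\ge1$ and set
\[
w_k:=e^{i\varphi_k/N}\in W^{1,2}(\Om;\Sone).
\]
Then $w_k^N=u_k$ and $N|\nabla w_k|=|\nabla\varphi_k|=|\nabla u_k|$, so that
\[
\AT_{\e_k}(Nw_k,v_k)=\AT_{\e_k}(u_k,v_k)\to L .
\]
By Lemma \ref{lem:bounded}, a subsequence of $(w_k)$ converges in $L^1$ to a map $w$, which satisfies $|w|=1$ and $w^N=u$ a.e. Theorem \ref{thm:AT}(i), applied to $(Nw_k,v_k)$, shows that $v=1$ a.e., $w\in SBV^2(\Om;\Sone)$ and
\[
N^2\int_\Om|\nabla w|^2\dx+\Hn(S_w)\le L .
\]
Corollary \ref{cor:root} now gives $u\in SBV^2(\Om;\Sone)$ and
\[
\int_\Om|\nabla u|^2\dx+m_2[u]\le L+\frac1{2N}\int_\Om|\nabla u|\dx .
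\]
This inequality involves neither $w$ nor the subsequence, and it holds for every $N$. Letting $N\to+\infty$ we obtain $\MS_{\rm lift}(u,v)\le L$.

\medskip
\noindent\textit{Step 2: Upper bound.}
Let $F''$ be the upper $\Gamma$-limit of $\AT^{\Sone}_{\e_k}$. Let $u\in SBV^2(\Om;\Sone)$, and let $\varphi\in GSBV^2(\Om)$ be any lifting of $u$. For $M>0$, take the sequence $(\psi_k,v_k)\in\mathcal A_1$ given by Theorem \ref{thm:AT}(ii) for $T_M\varphi$. The pairs $(e^{i\psi_k},v_k)$ belong to $\mathcal A_{\Sone}$, converge to $(e^{iT_M\varphi},1)$ in $X$, and have the same energy as $(\psi_k,v_k)$. Hence, by (d),
\[
F''(e^{iT_M\varphi},1)\le\mathcal E_2(T_M\varphi)\le\int_\Om|\nabla u|^2\dx+\Hn(S_\varphi).
\]
As $M\to+\infty$ we have $e^{iT_M\varphi}\to u$ in $L^1$ by dominated convergence. Since $F''$ is lower semicontinuous, the same bound holds for $F''(u,1)$. Taking the infimum over $\varphi$ gives $F''(u,1)\le\MS_{\rm lift}(u,1)$. \qed

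\subsection{Proof of Theorem \ref{thm1}}\label{sec:proof1}

\noindent\textit{Step 1: Lower bound.}
Let $(u_k,v_k)\in\widehat{\mathcal A}_{\Sone}$ converge to $(u,v)$ in $X$, with bounded energies. Choose $s_k\in(0,\frac12)$ so small that $\int_{\{0<v_k<s_k\}}|\nabla v_k|^2\dx\le1/k$, and set
\[
g_k:=(v_k/s_k)\wedge1,\qquad z_k:=g_ku_k .
\]
Since $|u_k|=1$, we have $|\nabla z_k|^2=g_k^2|\nabla u_k|^2+|\nabla g_k|^2$. This function is integrable because $g_k\le v_k/s_k$, so $(z_k,v_k)\in\mathcal A_2$. Moreover $v_k|\nabla g_k|\le\chi_{\{0<v_k<s_k\}}|\nabla v_k|$, whence
\[
\AT_{\e_k}(z_k,v_k)\le\AT_{\e_k}(u_k,v_k)+1/k .
\]
Finally, $z_k=u_k$ outside $\{v_k<\frac12\}$, a set of measure $O(\e_k)$. Thus $z_k\to u$ in $L^1$, and Theorem \ref{thm:AT}(i) gives the lower bound.

\medskip
\noindent\textit{Step 2: Upper bound.}
Let $u\in SBV^2(\Om;\Sone)$, and let $(z_k,v_k)\in\mathcal A_2$ be given by Theorem \ref{thm:AT}(ii) for $u$. We shall project $z_k$ onto $\Sone$ outside a thin annulus of the target, make it constant inside, and let the phase field vanish in between.

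Fix $\delta\in(0,\frac14)$, put $\eta_k:=\e_k/\delta^2$, and let $k$ be large. The sets $B_k:=\{|z_k|<1-\delta\}$ satisfy $|B_k|\to0$. The interval $(1-2\delta,1-\delta)$ contains at least $\delta/(5\eta_k)$ disjoint open intervals of length $4\eta_k$. For one of them, with centre $t_k$, the set $A_k:=\{||z_k|-t_k|<2\eta_k\}\subset B_k$ therefore satisfies
\begin{equation}\label{eq:layer}
\int_{A_k}\big(\delta^4v_k^2|\nabla z_k|^2+1\big)\dx\le\frac{5\eta_k}{\delta}\big(\delta^4\AT_{\e_k}(z_k,v_k)+|B_k|\big).
\end{equation}
With $\tau(s):=(s\vee0)\wedge1$, define
\[
h_k:=\tau\Big(\frac{||z_k|-t_k|}{\eta_k}-1\Big),\qquad
Z_k:=1+\tau\Big(\frac{|z_k|-t_k+\eta_k}{2\eta_k}\Big)(z_k-1).
\]
Both are Lipschitz functions of $z_k$, hence of class $W^{1,2}$. We have $h_k=1$ outside $A_k$ and $|\nabla h_k|\le\chi_{A_k}|\nabla z_k|/\eta_k$. Since $\e_k/\eta_k^2=\delta^4/\e_k$, estimate \eqref{eq:layer} yields
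\begin{equation}\label{eq:R}
R_k:=\int_\Om\Big(\e_kv_k^2|\nabla h_k|^2+\frac{(1-h_k)^2}{4\e_k}\Big)\dx\le5\delta\,\AT_{\e_k}(z_k,v_k)+\frac{5|B_k|}{\delta^3}.
\end{equation}

The integral of $b\mapsto|y-b|^{-1}$ over a disc of $\R^2$ is bounded uniformly in $y$. By Fubini's theorem we can thus choose $b_k\in\R^2$ with $|b_k|<\e_k$ and $(1+|\nabla Z_k|)/|Z_k-b_k|\in L^1(\Om)$. Set
\[
u_k:=\frac{Z_k-b_k}{|Z_k-b_k|},\qquad\widetilde v_k:=v_kh_k\in W^{1,2}(\Om;[0,1]).
\]
The gradients of $(Z_k-b_k)/\sqrt{|Z_k-b_k|^2+\sigma}$ are dominated by $|\nabla Z_k|/|Z_k-b_k|$ and converge a.e.\ as $\sigma\to0^+$. Hence $u_k\in W^{1,1}(\Om;\Sone)$ and $|\nabla u_k|\le|\nabla Z_k|/|Z_k-b_k|$.

Where $\widetilde v_k>0$ there are two cases. Either $|z_k|<t_k-\eta_k$ and $Z_k=1$, or $|z_k|>t_k+\eta_k$, $Z_k=z_k$ and $|Z_k-b_k|\ge1-3\delta$. Consequently, a.e.\ in $\Om$,
\[
\widetilde v_k|\nabla u_k|\le\frac{v_k|\nabla z_k|}{1-3\delta},\qquad
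|\nabla\widetilde v_k|\le|\nabla v_k|+v_k|\nabla h_k|,\qquad
1-\widetilde v_k\le(1-v_k)+(1-h_k).
\]
So $(u_k,\widetilde v_k)\in\widehat{\mathcal A}_{\Sone}$, and the triangle inequality in $L^2(\Om;\R^3)$ gives
\begin{equation}\label{eq:triangle}
\AT_{\e_k}(u_k,\widetilde v_k)^{1/2}\le\frac{\AT_{\e_k}(z_k,v_k)^{1/2}}{1-3\delta}+R_k^{1/2}.
\end{equation}
Outside $B_k$ we have $Z_k=z_k$ and $\widetilde v_k=v_k$. Thus $(u_k,\widetilde v_k)\to(u,1)$ in measure and, by boundedness, in $X$. By \eqref{eq:R} and \eqref{eq:triangle}, the upper $\Gamma$-limit of $\widehat{\AT}{}^{\Sone}_{\e_k}$ at $(u,1)$ is at most
\[
\big((1-3\delta)^{-1}+\sqrt{5\delta}\,\big)^2\,\mathcal E_2(u).
\]
We conclude by letting $\delta\to0^+$. \qed

\section{Existence of jump minimizing liftings}\label{sec:existence}

For completeness we recover the remaining results \cite[Theorems 3.1 and 3.3, Corollary 3.2]{BMS}. As in \cite{Fr,FS}, we group the pieces of $\Om$ according to the relative divergence of the phases. We use two more textbook results.
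\begin{itemize}
\item[(e)] \emph{Ambrosio's theorem} \cite[Theorems 4.7 and 4.8]{AFP}. A sequence in $SBV^p(\Om;\R^m)$ which is bounded in $L^\infty$ and has bounded energies $\mathcal E_p$ has a subsequence converging a.e.\ to a map in $SBV^p(\Om;\R^m)$, and both terms of $\mathcal E_p$ are lower semicontinuous along it. By truncation, a real-valued a.e.\ limit of functions in $GSBV^p(\Om)$ with bounded energies belongs to $GSBV^p(\Om)$, with the same semicontinuity.
\item[(f)] \emph{Compactness of partitions} \cite[Theorem 4.19, Remark 4.20]{AFP}. A Caccioppoli partition is a countable partition $(P^j)_j$ of $\Om$ with $\sum_j\Hn(\partial^*P^j)<+\infty$. Let $(P_k^j)_j$ be such partitions, ordered by nonincreasing measure, with this sum bounded in $k$. Then, along a subsequence, $\chi_{P_k^j}\to\chi_{P^j}$ a.e.\ for all $j$, where $(P^j)_j$ is a Caccioppoli partition.
\end{itemize}

\begin{theorem}[Compactness and existence]\label{thm:comp}
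Let $p>1$ and let $\varphi_k\in GSBV^p(\Om)$ satisfy $\sup_k\mathcal E_p(\varphi_k)<+\infty$. Then there are a subsequence, a Caccioppoli partition $(E_r)_r$ of $\Om$, integers $d_k^r$ and $\varphi_\infty\in GSBV^p(\Om)$ such that, for every $r$,
\begin{equation}\label{eq:conv}
\varphi_k-2\pi d_k^r\to\varphi_\infty\ \text{ a.e.\ in }E_r,\qquad|\varphi_k-2\pi d_k^r|\to+\infty\ \text{ a.e.\ in }\Om\setminus E_r,
\end{equation}
and $\Hn(S_{\varphi_\infty})\le\liminf_k\Hn(S_{\varphi_k})$. In particular $e^{i\varphi_k}\to e^{i\varphi_\infty}$ a.e., and the infimum in \eqref{eq:mp} is attained.
\end{theorem}

\begin{proof}
\textit{Step 1: Convergence.} Applying (e) to $e^{iT_M\varphi_k}$ as $M\to+\infty$, we see that the maps $e^{i\varphi_k}$ lie in $SBV^p(\Om;\Sone)$ and have bounded energies. So do the energies of their liftings $\theta_k$ given by Lemma \ref{lem:cut}, and by (e) we may assume that $\theta_k\to\theta$ a.e.

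The function $\zeta_k:=(\varphi_k-\theta_k)/(2\pi)$ is integer-valued, and its truncations are $SBV$ functions with jump set in $S_{\varphi_k}\cup S_{\theta_k}$. The perimeters of its level sets thus add up to at most $2\Hn(S_{\varphi_k}\cup S_{\theta_k})$, see \cite[Theorem 4.23]{AFP}. List these sets by nonincreasing measure as $P_k^j=\{\zeta_k=c_k^j\}$. By (f) and a diagonal argument we may assume that $\chi_{P_k^j}\to\chi_{P^j}$ a.e.\ and that $c_k^j-c_k^l\to c^{jl}\in\Z\cup\{\pm\infty\}$, for all $j,l$. Almost every $x\in P^j$ lies in $P_k^j$ for all large $k$, and so
\[
\varphi_k(x)-2\pi c_k^l=\theta_k(x)+2\pi(c_k^j-c_k^l)\to\theta(x)+2\pi c^{jl}.
\]
Call $j$ and $l$ equivalent if $c^{jl}$ is finite. Let $E_r$ be the union of the $P^j$ over the $r$-th class, and let $d_k^r:=c_k^l$ for one fixed $l$ in that class. Then \eqref{eq:conv} holds for a real-valued function $\varphi_\infty$, and $|d_k^r-d_k^{r'}|\to+\infty$ for $r\ne r'$.

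\medskip
\noindent\textit{Step 2: Lower semicontinuity.} For an integer $M\ge1$, let $f_M$ be the $1$-Lipschitz function with $f_M(t)=t$ for $|t|\le M$ and $f_M(t)=0$ for $|t|\ge2M$. For large $k$ the functions $f_M(\cdot-2\pi d_k^r)$, $r\le M$, have disjoint supports, so their sum is $1$-Lipschitz. Hence, by (a) and (d),
\[
\psi_k^M:=\sum_{r\le M}f_M(\varphi_k-2\pi d_k^r)\in SBV^p(\Om),\qquad|\nabla\psi_k^M|\le|\nabla\varphi_k|,\qquad S_{\psi_k^M}\subset S_{\varphi_k}.
\]
By \eqref{eq:conv}, $\psi_k^M\to f_M(\varphi_\infty)\chi_{E_1\cup\dots\cup E_M}$ a.e.\ as $k\to+\infty$, and these limits tend to $\varphi_\infty$ a.e.\ as $M\to+\infty$. Two applications of (e) give $\varphi_\infty\in GSBV^p(\Om)$ and the inequality for the jump sets.

Finally, a minimizing sequence for \eqref{eq:mp} has bounded energies, by Lemma \ref{lem:cut} and the identity $|\nabla\varphi_k|=|\nabla u|$. The corresponding $\varphi_\infty$ is a minimizer.
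\end{proof}

\begin{remark}\rm
The $L^p$ bound on the gradients is automatic for liftings of a fixed map. For varying maps it is not listed among the hypotheses of \cite[Theorem 3.3]{BMS}, although it holds where that theorem is applied. It cannot be dropped: on $(-1,1)^n$ the functions $\varphi_k=(kx_1\vee0)\wedge1$ have no jumps and are bounded in $BV$, while every lifting of $\lim_ke^{i\varphi_k}$ jumps on $\{x_1=0\}$.
\end{remark}

\end{document}
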